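# Tight Treewidth Bounds and Linear-Time Convex Hulls in Regular Hyperbolic Tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the regular hyperbolic tiling $\{p,q\}$, and let $\alpha=\Theta(pq)$ be the rate at which its rings of tiles grow. We prove that the largest treewidth of the geodesic convex hull of $n$ terminals is $3\log_\alpha n\pm O(1)$, with an error term independent of $p$ and $q$. If the terminals are given by walks of total length $N$, we compute the hull in $O(N)$ time without using coordinates.

We then solve Steiner tree and subset TSP in $O(N)+n^{O(1/\log(p+q))}$ time, which is $O(N)$ in all but finitely many tilings. With randomization, the time is linear once $(p-2)(q-2)\ge14$ for Steiner tree and $(p-2)(q-2)\ge40$ for subset TSP. The previous bounds were $\max\{12,O(\log\frac n{p+q})\}$ for the treewidth and $O(N\log N)+\mathrm{poly}(\frac n{p+q})\cdot N$ for the time.

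## 1 Introduction

Whenever $\frac1p+\frac1q<\frac12$, the hyperbolic plane has a tiling by regular $p$-gons with $q$ of them at each vertex. Its vertices and edges form an infinite planar graph $G=G_{p,q}$, the hyperbolic counterpart of a grid. Unlike a grid, $G$ grows exponentially. If we repeatedly surround a vertex by rings of tiles, the ratio between successive ring sizes tends to the number $\alpha>1$ given by
$$\alpha+\alpha^{-1}=(p-2)(q-2)-2 .$$
We show that this number governs both the structure of convex subgraphs of $G$ and the cost of optimizing over them.

**Convexity and treewidth.** A subgraph of $G$ is *convex* if it contains all shortest paths of $G$ between its vertices. The *convex hull* $\mathrm{conv}(K)$ is the smallest convex subgraph containing the vertex set $K$. Throughout, $K$ consists of $n$ *terminals*, specified by walks of total length $N$ from a fixed origin.

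Kisfaludi-Bak [14] and Kopczyński [17] showed that $n$-vertex subgraphs of $G$ have treewidth $O(\log n)$. Kisfaludi-Bak, Poon and van Wordragen [16] proved that $\mathrm{conv}(K)$ has $O(N)$ vertices and treewidth at most $\max\{12,O(\log\frac n{p+q})\}$. This bound has since been used to recognize subgraphs of tilings [12]. They also compute a distance-preserving subgraph of the hull that contains $K$, in $O(N\log N)$ time on a real RAM, but they do not compute the hull itself.

**Question 1.** How large can the treewidth of $\mathrm{conv}(K)$ be, and how quickly can $\mathrm{conv}(K)$ be found?

**Optimization problems.** *Steiner tree* asks for a smallest tree in $G$ containing $K$, and *subset TSP* asks for a shortest closed walk through $K$. The algorithm of [16] solves both in $O(N\log N)+\mathrm{poly}(\frac n{p+q})\cdot N$ time. This is near-linear only if $n$ is not much larger than $p+q$. Approximation schemes for the continuous versions of these problems appear in [15].

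**Question 2.** Can Steiner tree and subset TSP be solved in linear time, however many terminals there are?

**Our contribution.** All hidden constants in this paper are independent of $p$ and $q$. We first determine the treewidth up to an additive constant.

**Theorem 1.1.** *The convex hull of any $n$ vertices of $G_{p,q}$ has treewidth at most $3\lceil\log_\alpha n\rceil+2$. For all $p,q,n$, some set of $n$ vertices has a convex hull of treewidth at least $3\log_\alpha n-O(1)$. The same bounds hold for the largest treewidth of an $n$-vertex subgraph of $G_{p,q}$.*

In particular, the treewidth is bounded when $n$ is polynomial in $p+q$. A similar effect is known for Delaunay complexes of well-separated points [2]. The constant $3$ is also optimal for $k$-outerplanar graphs [13]. To realize it inside a tiling we use a tripod with tapering legs.

**Theorem 1.2.** *The graph $\mathrm{conv}(K)$ can be computed deterministically in $O(N)$ time on a word RAM.*

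For Question 2, we exploit the fact that large separators are exponentially rare in the hull.

**Theorem 1.3.**

1. *There is an absolute constant $c_0$ such that Steiner tree and subset TSP in $G_{p,q}$ can be solved deterministically in $O(N+n^{\log_\alpha c_0})$ time. This is $O(N)$ for all but finitely many tilings.*
2. *With success probability at least $2/3$, Steiner tree can be solved in $O(N+n^{\log_\alpha 11.9})$ time and subset TSP in $O(N+n^{\log_\alpha 37.5})$ time.*

The bounds in part 2 are linear when $(p-2)(q-2)\ge14$ and $(p-2)(q-2)\ge40$, respectively. In every tiling they are at most $O(N+n^{2.58})$ and $O(N+n^{3.77})$. Our answer to Question 2 is thus incomplete: linear time remains open in 29 tilings for Steiner tree and in 142 tilings for subset TSP.

Several of our tools have earlier sources. The curvature arguments follow the pattern of small cancellation theory [19]; see [10] for an algorithmic use in tilings. Local criteria for convexity are known for median and bridged graphs [4]. Lemma 4.4 is close to the isoperimetric computations of [11], and amortized constant-time navigation in fixed triangulations appears in [18]. The facts that hulls have no holes, have size $O(N)$ and contain optimal solutions are due to [16]. They follow quickly from our lemmas, so we include proofs.

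## 2 Preliminaries

**Regular Tilings.** Put $\Delta=(p-2)(q-2)-4=pq-2p-2q$. Since $\frac12-\frac1p-\frac1q\ge\frac1{42}$, we have
$$\alpha\ge\tfrac{3+\sqrt5}2,\qquad \tfrac{pq}{21}\le\Delta=\tfrac{(\alpha-1)^2}{\alpha}<\alpha-1<pq. \tag{1}$$
A *patch* is a finite connected subgraph of $G$ whose bounded faces are all tiles. Its *interior* vertices are those not on the unbounded face. Each 2-connected block of a patch is a disc of tiles bounded by a cycle.

**Hyperbolic Geometry.** Geometry is needed only for the lower bound. The tiles and the dual tiles have circumradius $\varrho$, where $\cosh\varrho=\cot\frac\pi p\cot\frac\pi q$, so $e^\varrho\le pq$. A dual tile has area $\pi\Delta/p\ge\pi/7$, and a disc of radius $r$ has area at most $\pi e^r$. Hence a disc of radius $O(\varrho)$ contains $\alpha^{O(1)}$ vertices.

**Treewidth and Outerplanarity.** A plane graph is $k$-outerplanar if $k$ rounds of deleting the vertices on the unbounded face leave nothing. Such a graph has treewidth at most $3k-1$ [3, Theorem 83]. We also use the Helly property of tree decompositions: if some connected subgraphs pairwise intersect, then one bag meets all of them.

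**Input Representation and Computational Model.** As in [16], each step of a walk is a number in $\{1,\dots,q\}$ that gives the next edge relative to the previous one. We assume $n\ge2$, and note that $n\le N+1$. Words have $\Omega(\log(N+p+q))$ bits. We use a lazily initialized array with $O(qN)$ addresses, of which $O(N)$ are accessed. Hashing reduces the space to $O(N)$ if expected time is acceptable.

## 3 Shortest Paths in the Tiling Graph

Fix a walk and one of its two sides. At each inner vertex, the walk has a *corner*. The *angle* of the corner is the number $t\in\{1,\dots,q\}$ of tiles between the two edges on the chosen side, and its *curvature* is
$$\kappa(t)=p-(p-2)t\le2 .$$
The curvature $\kappa(W)$ of a walk $W$ is the sum over its corners. For the boundary walk of a face, angles are measured inside the face. A *subwalk* of a boundary may go around it any number of times.

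**Lemma 3.1.**

1. *Let $D$ be a disc glued from tiles, with $I$ interior vertices, each on $q$ tiles. Its boundary corners have total curvature $2p+\Delta I$.*
2. *If $H$ is a patch with at least one edge, the corners of its unbounded face have total curvature $-2p-\Delta|V(H)|$.*

*Proof.* (1) Let $D$ have $f$ tiles and $b$ boundary edges. Euler's formula gives $2I+b-(p-2)f=2$. Multiply by $p$ and substitute $pf=qI+\sum t$, where the sum is over the boundary angles.

(2) The corners of all faces together have curvature $2p|E(H)|-(2p+\Delta)|V(H)|$. Subtract $2p$ for each of the $|E(H)|-|V(H)|+1$ bounded faces. ∎

Part 1 applies to any bounded face of a connected subgraph, after cutting the face out along its boundary walk.

**Lemma 3.2.** *If a path $P$ has $\kappa(P)\ge p-1$ on some side, then the tiles along that side contain a shorter walk with the same ends.*

*Proof.* Let $P$ have $\ell$ edges and angles $t_i$. List the $m=1+\sum(t_i-1)$ tiles along the chosen side. If $P$ follows one of them for $p-1$ consecutive edges, its last edge is a shortcut.

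Otherwise, glue copies of the listed tiles in order. This gives a polygon with $m(p-2)+2$ boundary edges, $\ell$ of which form $P$. As $\kappa(P)=2(\ell-1)-(p-2)(m-1)$, the others form a walk of length $\ell+p-2-\kappa(P)<\ell$. ∎

**Definition 3.3** (Local convexity). A finite connected subgraph is *locally convex* if $\kappa(W)\le p-3$ for every subwalk $W$ of the boundary of a face that is not a tile.

**Lemma 3.4.** *Let $H$ be locally convex. Let $Q$ be a path with distinct ends in $H$ and with no edge or inner vertex in $H$. Let $F$ be a bounded face of $H\cup Q$ incident to $Q$, bounded by $Q$ and a walk $W$ in $H$. Then $W$ is shorter than $Q$. In particular, $H$ is convex.*

*Proof.* Cut out $F$ to obtain a disc $D$, in which $W$ is a path. Let $P$ be a shortest path in $D$ between the ends of $W$, and suppose $P\ne W$. Then some subpath $P_1$ of $P$ meets $W$ only in its ends, and bounds a disc $D_1\subseteq D$ together with a subpath $W_1$ of $W$.

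The corners of $W_1$ are consecutive corners of the face of $H$ containing $Q$, so $\kappa(W_1)\le p-3$. The two corners where $P_1$ and $W_1$ meet contribute at most $4$. Lemma 3.1 gives
$$\kappa(P_1)\ge2p-4-(p-3)=p-1 .$$
By Lemma 3.2, $P_1$ can be shortened inside $D$, a contradiction. So $W$ is the unique shortest path in $D$, and it is shorter than $Q$.

Finally, a path of $G$ between two vertices of $H$ that is not contained in $H$ has a subpath like $Q$, so it is not shortest. ∎

## 4 Convex Subgraph Properties

Consider a face that is not a tile. A *run* is a maximal subwalk of its boundary in which all corners have angle $1$. A run follows one tile and has fewer than $p$ edges.

**Definition 4.1** (Fillable walks). A subwalk $W$ of the boundary of such a face is *fillable* if

- **(F1)** it is a run with at least $p/2$ edges, or
- **(F2)** $p$ is odd and $W$ consists of two runs with $(p-1)/2$ edges each, meeting at a corner of angle $2$.

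Let $Z$ be the tile, or the pair of adjacent tiles, that $W$ follows. Let $W'$ be the rest of the boundary cycle of $Z$.

In both cases $\kappa(W)\ge p-2$, and $W'$ is a shortest path in $Z$ between the ends of $W$. The face has angle at least $2$ at both ends of $W$, so the first and last edges of $W'$ are missing from the subgraph.

Seen from outside, the corners of $Z$ have curvature $-2-\Delta\le-3$. The only exceptions are the two ends of the shared edge in (F2). They are not consecutive on the boundary, and their curvature is $p-4-\Delta\le\min\{2,p-5\}$. Two facts follow:

- $Z$ is locally convex.
- Measured outside $Z$, every subpath of $W'$ has curvature at most $2$, and every initial or final subpath has curvature at most $0$.

**Lemma 4.2.** *For a finite connected subgraph $H$, the following are equivalent: (a) $H$ is convex; (b) $H$ has no fillable walk; (c) $H$ is locally convex. Every finite convex subgraph is a patch, and a convex subgraph containing a fillable walk $W$ of some subgraph also contains $Z$.*

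*Proof.* By Lemma 3.4, $Z$ is convex, so $W'$ is a shortest path of $G$. A convex subgraph containing $W$ therefore contains $W'$, and hence $Z$, because convex subgraphs are induced. This proves the last claim and (a)⇒(b). Lemma 3.4 gives (c)⇒(a).

For (b)⇒(c), take a subwalk $U$ of the boundary of a face that is not a tile. Its $s$ corners of angle at least $2$ split the corners of angle $1$ into $s+1$ groups, some possibly empty. A group of $r$ corners has curvature $2r$ and lies in a run with at least $r+1$ edges, so $r+1<p/2$.

If $p$ is even, then $2r\le p-4$, and so $\kappa(U)\le(s+1)(p-4)+s(4-p)=p-4$.

If $p$ is odd, call $p-3-2r\in\{0,2,4,\dots\}$ the *deficit* of the group. Then
$$\kappa(U)=p-3+\sum_{\text{corners with }t\ge2}\big(\kappa(t)+p-3\big)-\sum\text{deficits}.$$
A corner contributes $1$ to the first sum if $t=2$, and at most $0$ otherwise. Since (F2) does not occur, each corner of angle $2$ is next to a group of deficit at least $2$. A group is next to at most two such corners, so $\kappa(U)\le p-3$.

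Finally, by Lemma 3.1 and (c), every bounded face of a finite convex subgraph is a tile. ∎

Every finite set lies in a finite convex subgraph, as Section 5 will show.

**Lemma 4.3.** *Every optimal Steiner tree and every optimal subset TSP walk lies in $H=\mathrm{conv}(K)$.*

*Proof.* Between consecutive terminals an optimal walk is a shortest path, so it lies in $H$.

Suppose an optimal tree $T$ leaves $H$. Let $T'$ be a component of $T-V(H)$ together with its edges to $H$. It is a tree in the unbounded face of $H$, and its leaves are exactly its vertices in $H$. The unbounded face of $H\cup T'$ is bounded by part of $H$ and a path $Q\subseteq T'$ between two leaves. The rest of $T'$ lies in the bounded face of $H\cup Q$ incident to $Q$. So the walk $W$ of Lemma 3.4 visits all leaves of $T'$, and it is shorter than $Q$. Replacing $T'$ by $W$ contradicts optimality. ∎

For a patch $H=H_0$, obtain $H_{k+1}$ from $H_k$ by deleting the vertices on the unbounded face. Let $v_k=|V(H_k)|$. The *depth* of a vertex is the largest $k$ such that it belongs to $H_k$.

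**Lemma 4.4.** *If $v_{k+1}>0$, then $v_k\ge\alpha v_{k+1}+2p-1$.*

*Proof.* Deleting outer vertices creates no new bounded faces, so all bounded faces of $H_k$ are tiles. Let $H_k$ have $e_k$ edges, $f_k$ bounded faces and $\gamma_k$ components.

Form the dual graph on these $f_k$ tiles, and let it have $e_k'$ edges and $\gamma_k'$ components. A dual cycle avoids the unbounded face of $H_k$, so it encloses only vertices of $H_{k+1}$. Thus the bounded dual faces correspond to the vertices of $H_{k+1}$. Euler's formula gives
$$e_k=v_k+f_k-\gamma_k,\qquad e_k'=f_k+v_{k+1}-\gamma_k'.$$
Counting incidences gives $pf_k\le e_k+e_k'$ and $qv_{k+1}\le e_k'+e_{k+1}$. Therefore
$$v_k+v_{k+1}\ge(p-2)f_k+\gamma_k+\gamma_k',\qquad f_k+f_{k+1}\ge(q-2)v_{k+1}+\gamma_k'+\gamma_{k+1}.$$
If $v_{k+1}>0$, then $\gamma_k,\gamma_k',\gamma_{k+1}\ge1$. Adding the first inequality for $k$ and $k+1$ and applying the second yields
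$$v_k+v_{k+2}\ge(\alpha+\alpha^{-1})v_{k+1}+2p-1 .$$
Equivalently, $v_k-\alpha v_{k+1}\ge\alpha^{-1}(v_{k+1}-\alpha v_{k+2})+2p-1$. The claim follows by downward induction on $k$. ∎

## 5 Computing the Convex Hull in the Tiling Graph

The difficulty in working without coordinates is to recognize a vertex that has been seen before. We avoid it by maintaining the convex hull of everything read so far.

> **Algorithm 1.** Start with $H$ consisting of the origin, and follow the input walks. Whenever a step uses an edge that is not in $H$:
>
> 1. Add that edge, creating a new vertex for its other end.
> 2. While $H$ has a fillable walk $W$, add $Z$, creating a new vertex for each inner vertex of $W'$.

We must show that no vertex of $G$ is created twice. Call a patch *tame* if all subwalks of its outer boundary have curvature at most $p-1$.

**Lemma 5.1.**

1. *If $H$ is finite and convex, $u\in V(H)$ and $uw\in E(G)\setminus E(H)$, then $w\notin V(H)$ and $H+uw$ is a tame patch.*
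2. *If $W$ is a fillable walk of a tame patch $H$, then no inner vertex of $W'$ is in $H$, and $H\cup Z$ is a tame patch.*

*Proof.* We view a subwalk as an interval in the periodic sequence of outer corners.

(1) Since $H$ is induced, $w\notin V(H)$. The case where $H$ is a single vertex is clear. Otherwise a corner of angle $t$ is replaced by a triple with angles $t_1,q,t_2$, where $t_1+t_2=t$. We have $\kappa(t_1)+\kappa(t_2)=\kappa(t)+p$ and $\kappa(q)=-p-\Delta$. So a whole triple contributes less than the old corner, and part of a triple contributes at most $2$.

An interval containing at most one partial triple thus has curvature at most $(p-3)+2$. An interval with two partial triples has curvature at most $p$ plus that of one or more full turns around $H$. This is negative by Lemma 3.1.

(2) Let $x,y$ be the ends of $W$, and suppose some inner vertex of $W'$ is in $H$. Follow $W'$ from $x$ and from $y$ until it first returns to $H$, obtaining paths $P_x$ and $P_y$. They split the unbounded face of $H$ into three faces. One contains the interior of $Z$ and is incident to both paths. One of the other two is bounded, say the face $F$ across $P_x$.

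The boundary of $F$ consists of $P_x$ and a subwalk $U$ of the outer boundary of $H$ that is followed by $W$. If $t$ is the old angle at $x$, then $F$ has angle $t-1$ there. Since $\kappa(P_x)\le0$, Lemma 3.1 gives $\kappa(U)+\kappa(t-1)\ge2p-2$. Moreover,
$$\kappa(t-1)=\kappa(t)+p-2\le\kappa(t)+\kappa(W). \tag{2}$$
So $U$ followed by $W$ has curvature at least $2p-2$, contradicting tameness.

Hence $H\cup Z$ is a patch, and $W'$ replaces $W$ on its boundary. Consider the stretch of corners from $x$ to $y$, inclusive. By Lemma 3.1(2), its total curvature does not increase. By (2), a proper initial part of the new stretch has at most the curvature of the old corner at $x$ together with $W$. The same holds for final parts, with $y$ in place of $x$. So each new interval has at most the curvature of an old interval, unless it lies strictly inside $W'$. In that case its curvature is at most $2\le p-1$. ∎

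*Proof of Theorem 1.2.* By Lemma 5.1, $H$ is always a patch in $G$. Step 1 lengthens its boundary by $2$, and step 2 does not lengthen it. Thus $v_0-v_1\le2N$, and Lemma 4.4 gives $v_0<4N$. In particular, the algorithm terminates. By Lemma 4.2, after each execution of step 2 the graph $H$ is the convex hull of the vertices visited so far.

For the implementation, give each vertex $q$ slots for its edges, stored in the array. Each edge records its two slots and which of its two tiles are faces of $H$. Each outer run stores its length and is linked to its first and last edges.

No edge is inserted at a corner of angle $1$, so runs never split. They are only created, concatenated, or removed by filling. Each new edge causes $O(1)$ such changes and $O(1)$ new candidates for (F1) and (F2). Each change or test inspects $O(1)$ nearby slots. A filling takes $O(p)$ time, which we charge to the edges of the new tiles. The total time is $O(N)$.

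The resulting graph is convex and contains $K$. Run breadth-first search in it from a terminal, and keep the tree paths to the other terminals. These are shortest paths of $G$, so they form a tree whose convex hull is $\mathrm{conv}(K)$. Running Algorithm 1 on a traversal of this tree produces $\mathrm{conv}(K)$ in $O(N)$ further time. ∎

## 6 Bounding the Treewidth of the Convex Hull

For the upper bound, we first count the interior vertices of the hull.

**Lemma 6.1.** *The patch $H=\mathrm{conv}(K)$ has $v_1\le p(n-2)/\Delta$ interior vertices.*

*Proof.* Call a vertex *special* if it is a terminal or a cut vertex of $H$. Let $D$ be a 2-connected block, and measure angles inside $D$. We claim that a walk along the boundary of $D$ with no special inner vertex has curvature at most $p-2$.

Otherwise, take a minimal counterexample $W=w_0\dots w_\ell$. Then $\kappa(W)\ge p-1$, while all proper subwalks have curvature at most $p-2$. We show that deleting $w_1,\dots,w_{\ell-1}$ leaves a convex subgraph, which contradicts the minimality of $H$.

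Suppose a shortest path between two remaining vertices uses a deleted vertex. This path lies in $H$. Take a maximal subpath $w_a\dots w_b$ that it shares with $w_1\dots w_{\ell-1}$, and extend it along the shortest path by one edge at each end. Call the result $P$, oriented like $W$. If $a=b$, orient it so that its first edge is the one nearer to $w_{a-1}w_a$ in the fan of tiles of $D$.

Since $w_a$ is not a cut vertex, the first edge of $P$ is in $D$. Either it is $w_0w_1$, or it cuts at least one tile off the corner of $W$ at $w_a$. In the second case that corner gains curvature at least $p-2$, which makes up for the omitted $\kappa(w_0\dots w_a)\le p-2$. The same applies at $w_b$, and the gains add up if $a=b$. So $\kappa(P)\ge\kappa(W)\ge p-1$, contradicting Lemma 3.2. This proves the claim.

Let $s(D)$ be the number of special vertices in a block $D$. By minimality of $H$, every block has $s(D)\ge2$. If $D$ is 2-connected, cut its boundary at the special vertices, or at one arbitrary vertex if it has none. There are at most $s(D)$ pieces, each contributing at most $p-2$, and each cut corner contributes at most $2$. By Lemma 3.1, $D$ has at most $p(s(D)-2)/\Delta$ interior vertices.

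The incidences between blocks and special vertices form a tree whose leaves are terminals. Hence $\sum_D(s(D)-2)\le n-2$. ∎

**Corollary 6.2.** *In $\mathrm{conv}(K)$, all depths are at most $\lceil\log_\alpha n\rceil$, and $v_k\le7n\alpha^{1-k}$ for $k\ge1$.*

*Proof.* By (1), $p/\Delta\le7$, so the second claim follows from Lemmas 4.4 and 6.1.

Let $m\ge1$ be the largest depth, and put $\sigma=(2p-1)/(\alpha-1)$. Lemma 4.4 gives $v_1+\sigma\ge\alpha^{m-1}\sigma$. Also $\Delta\sigma/p=(1-\frac1\alpha)(2-\frac1p)$ lies strictly between $1$ and $2$. Thus
$$n\ge2+\Delta v_1/p>\Delta(v_1+\sigma)/p>\alpha^{m-1}. \qquad ∎$$

We turn to the lower bound. Call two vertices *linked* if they lie on a common tile, and let $\delta$ be the distance in the graph of links. The next two lemmas are proved in Appendix A. The first is the classical growth estimate, and the second is the three-sided bramble argument of Collins and Smith [5].

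**Lemma 6.3.** *For every vertex $y$ and integer $j\ge0$, at most $64\alpha^j$ vertices $x$ satisfy $\delta(x,y)\le j$.*

**Lemma 6.4.** *Let $D$ be a 2-connected patch whose boundary cycle is cut at three vertices into paths $S_1,S_2,S_3$. In every tree decomposition of $D$, some bag contains a set that meets all three paths and is connected by links through tiles of $D$.*

**Lemma 6.5.** *For each integer $k\ge1$, there is a set $K$ whose convex hull has at most $\alpha^{k+O(1)}$ vertices and treewidth at least $3k-1$.*

*Proof.* Scale hyperbolic distances so that $2\varrho=1$. Then tiles have diameter at most $1$, and $\delta$ is at least the hyperbolic distance. Draw rays $R_1,R_2,R_3$ from a vertex $o$ at angles $2\pi/3$. A vertex is *near* $R_i$ if it lies on a tile that meets $R_i$. Let $|y|$ be the hyperbolic distance from $o$ to $y$.

In a triangle, the side opposite an obtuse angle is the longest. Hence vertices $y,y'$ near different rays satisfy
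$$\delta(y,y')\ge\tfrac12(|y|+|y'|)-3. \tag{3}$$

*The terminals.* Put $r(y)=k-|y|/6$. Let $Y$ consist of the vertices of all tiles that meet one of the rays within distance $6k+1$ of $o$. Define
$$K=\{x:\ \delta(x,y)<r(y)+1\text{ for some }y\in Y\}.$$
For each integer $s\ge0$, only $\alpha^{O(1)}$ vertices $y\in Y$ have $s\le|y|<s+1$, since they lie in three discs of radius $O(\varrho)$. Lemma 6.3 gives
$$|K|\le\alpha^{O(1)}\sum_{s\ge0}\alpha^{k-s/6}=\alpha^{k+O(1)}.$$
The set $K$ contains $Y$ and induces a connected subgraph. By the size bound in Section 5, its hull $H$ has $O(|K|)$ vertices.

If $y$ is near a ray and $\delta(x,y)<r(y)$, then $y\in Y$ and all tiles at $x$ belong to $H$. In particular, $o$ is interior. Let $D$ be the block containing $o$. Its boundary vertices are not interior in $H$, so
$$\delta(x,y)\ge r(y)\quad\text{for all }x\text{ on the boundary of }D\text{ and all }y\text{ near a ray}. \tag{4}$$

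*The three sides.* Follow $R_i$ until it first hits the boundary of $D$. Bend this segment inside its last tile so that it ends at a boundary vertex $c_i$, and call the resulting arc $R_i'$. By (4), $|c_i|\ge6k$. By (3), $c_i$ is then not near another ray, so the arcs meet only at $o$. They cut $D$ into three sectors. Let $S_i$ be the boundary path of the sector opposite $R_i'$.

Let $X$ be the set given by Lemma 6.4. It contains paths of links $P_1,P_2,P_3$, possibly trivial, from a common vertex $z$ to $S_1,S_2,S_3$, which are disjoint apart from $z$. Draw each link through the interior of its tile.

By symmetry, assume $z$ lies in the closed sector of $S_3$. Then $P_1$ meets $R_2'$ or both other arcs, and $P_2$ meets $R_1'$ or both other arcs. In all cases there are vertices $y_1\in P_1$ and $y_2\in P_2$ near different rays.

Let $y_i$ split $P_i$ into parts of lengths $a_i$ and $b_i$, starting from $z$, and let $P_3$ have length $d$. By (4), $b_i\ge r(y_i)$ and $d+a_i\ge r(y_i)$. Also $a_1+a_2\ge\delta(y_1,y_2)$. Using (3), we get
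$$\begin{aligned}|X|-1&\ge b_1+b_2+\tfrac12\big[(d+a_1)+(d+a_2)+(a_1+a_2)\big]\\&\ge\tfrac32\big(r(y_1)+r(y_2)\big)+\tfrac12\delta(y_1,y_2)\ \ge\ 3k-\tfrac32 .\end{aligned}$$
Hence every tree decomposition of $D$ has a bag with at least $3k$ vertices. ∎

*Proof of Theorem 1.1.* By Corollary 6.2, the hull is $(\lceil\log_\alpha n\rceil+1)$-outerplanar, which gives the upper bound. The bound carries over to subgraphs because each subgraph lies in the hull of its vertices.

For the lower bounds, apply Lemma 6.5 with $k=\lfloor\log_\alpha n\rfloor-O(1)$, chosen so that the hull has at most $n$ vertices. Then add arbitrary vertices to reach $n$. If $k<1$, there is nothing to prove. ∎

## 7 Solving Steiner Tree and Subset TSP

Let $H=\mathrm{conv}(K)$. A *solution* is a connected multiset of edges of $H$ that touches all terminals. For Steiner tree each edge is used at most once. For subset TSP each edge is used at most twice, and all degrees must be even. By Lemma 4.3, it suffices to find a smallest solution.

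We use the standard decomposition of a planar graph along a breadth-first tree (see [9]). Place a node in each face of $H$, including a node $\infty$ in the unbounded face, and join it by a *spoke* to each corner of its face. This triangulates the sphere, possibly with parallel edges. The blocks at a cut vertex may be arranged in any cyclic order, so this step needs no sorting.

Let $T$ be a breadth-first tree from $\infty$ that uses only spokes. Each triangle contains one edge of $H$, and its *depth* is the larger depth of the ends of that edge. A vertex of depth $k\ge1$ shares a tile of $H$ with a vertex of depth $k-1$. So for a triangle of depth $k$, the path in $T$ from any corner to $\infty$ contains at most $k+1$ vertices of $H$.

**Lemma 7.1.** *Fix a rational $c>1$. If each triangle of depth $k$ is processed in $O(c^k)$ time, then the total time is $O(N+n^{\log_\alpha c})$, with a constant depending only on $c$.*

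*Proof.* There are $O(N)$ triangles of depth at most $1$. A triangle of depth $k\ge2$ contains an edge of $H_{k-1}$, so by Corollary 6.2 there are at most $6v_{k-1}\le42n\alpha^{2-k}$ of them. Together these take time
$$O\Big(n\sum_{0\le j\le\log_\alpha n}(c/\alpha)^j\Big).$$
The possible values of $\alpha$ are irrational and form a discrete set, so $c/\alpha$ is bounded away from $1$. The sum is therefore dominated by its first or last term. ∎

The edges outside $T$ are dual to a spanning tree on the triangles. Fix a terminal $\rho$, and root this dual tree at an edge $e_0$ of $H$ incident to $\rho$. We treat the two sides of $e_0$ as separate top-level edges, and assign $e_0$ itself to one of them.

For an edge $e$ of the triangulation, let $S_e$ be the set of vertices of $H$ on the path in $T$ between its ends. If $e\notin T$, this path and $e$ form a cycle, which bounds a disc containing the triangles below $e$. Let $E_e$ be the set of edges of $H$ in the closed disc, and $I_e$ the set of vertices of $H$ in its interior. If $e\in T$, put $E_e=I_e=\emptyset$. Note that $\rho\notin I_e$.

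Let the triangle directly below $e$ have depth $k$ and other sides $e',e''$. Then $E_e$ is the disjoint union of $E_{e'}$, $E_{e''}$ and $\{e\}\cap E(H)$. Each of $S_e,S_{e'},S_{e''}$ has at most $2k+2$ vertices and can be listed in $O(k+1)$ time.

A *partial solution* for $e$ is a multiset $X$ of edges of $E_e$, with the permitted multiplicities, that connects each of its edges and each terminal of $I_e$ to $S_e$. For subset TSP, it must also have even degree at every vertex of $I_e$. Solutions restrict to partial solutions, and partial solutions for $e$ restrict to partial solutions for $e'$ and $e''$.

**Lemma 7.2.** *A smallest solution can be found deterministically by spending $2^{O(k+1)}$ time on each triangle of depth $k$.*

*Proof.* We use the noncrossing argument of [8]. The *signature* of a partial solution records which vertices of $S_e$ it touches, their degree parities, and the partition of $S_e$ into components. The partial solution is drawn in a disc with $S_e$ on the boundary, so this partition is noncrossing. Hence at most $16^{|S_e|}$ signatures occur.

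For each signature we keep one smallest partial solution, represented by its size and pointers. To process $e$, try all pairs of entries for $e'$ and $e''$ and all multiplicities of $e$. The two signatures and the multiplicity determine whether the union is a partial solution, and what its signature is. At the root, the two sides of $e_0$ are combined in the same way. ∎

Let $\omega$ be the matrix multiplication exponent in characteristic $2$. The following lemma is proved in Appendix B.

**Lemma 7.3.** *Fix $p$ and $q$. Let $s=3$ for Steiner tree and $s=5$ for subset TSP, and fix $c>s^\omega$. After $O(N)$ preprocessing, a smallest solution can be found with probability at least $2/3$ by spending $O(c^k)$ time on each triangle of depth $k$.*

*Proof of Theorem 1.3.* Part 1 follows from Theorem 1.2 and Lemmas 7.1 and 7.2. By (1), only finitely many tilings have $\alpha\le c_0$.

For part 2, use part 1 if $\alpha>c_0$. In the finitely many other tilings, use Lemmas 7.1 and 7.3. The bound $\omega\le9/4$, first proved over $\mathbb C$ [20], holds over every field [1, Theorem 1.1]. Finally, $3^{9/4}<11.9$ and $5^{9/4}<37.5$. ∎

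With the older bound $\omega<2.372$, the thresholds $14$ and $40$ for linear time would become $16$ and $48$.

## A Missing Proofs of Section 6

*Proof of Lemma 6.3.* Let $B_j=\{x:\delta(x,y)\le j\}$ and $b_j=|B_j|$. For $j\ge1$, let $g_j$ be the number of tiles with a vertex in $B_{j-1}$.

The $e_j$ edges of these tiles form a connected graph on $B_j$ with at least $g_j$ bounded faces. So $b_j+g_j\le e_j+1$. The $e_j'$ edges with an end in $B_{j-1}$ are dual to a connected graph on these tiles with at least $b_{j-1}$ bounded faces. So $g_j+b_{j-1}\le e_j'+1$.

Counting incidences gives $e_j+e_j'\le pg_j$ and $e_j+e_{j+1}'\le qb_j$. Hence
$$b_j+b_{j-1}\le(p-2)g_j+2,\qquad g_j+g_{j+1}\le(q-2)b_j+2 .$$
Combining these as in Lemma 4.4 gives $b_{j+1}-\alpha b_j\le\alpha^{-1}(b_j-\alpha b_{j-1})+2p$. Since $b_1\le pq$, induction shows that $b_{j+1}-\alpha b_j\le3pq$ for all $j\ge0$. By (1),
$$b_j\le\alpha^j\Big(1+\frac{3pq}{\alpha-1}\Big)\le64\alpha^j. \qquad ∎$$

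*Proof of Lemma 6.4.* Any two connected subgraphs of $D$ that meet all three sides intersect. Otherwise, add outside $D$ one node joined to the vertices of each side, and a fourth node joined to these three. This gives a planar graph with a $K_{3,3}$ minor.

By the Helly property, some bag $B$ meets all such subgraphs. Thus no component of $D-B$ meets all three sides.

Triangulate $D$ by joining each tile center to the vertices of its tile. Color $B$ and the centers black, and all other vertices white. Suppose no monochromatic component meets all three sides. Label each node by the least $i$ such that its monochromatic component misses $S_i$. No vertex of $S_i$ has label $i$, so Sperner's lemma gives a triangle with three different labels. Two of its nodes have the same color and hence the same label, a contradiction.

So a black component meets all three sides. Its vertices in $B$ form the required set. ∎

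## B Missing Proofs of Section 7

We first show that only a few sizes matter for each edge $e$. Let $\mu_e$ be the smallest size of a partial solution for $e$. Below, $|X\cap E_e|$ counts edges with multiplicity.

**Lemma B.1.** *Every smallest solution $X$ satisfies $|X\cap E_e|\le\mu_e+p|S_e|$.*

*Proof.* We may assume $e\notin T$. If $X$ does not touch $S_e$, then $X\cap E_e=\emptyset$, because $X$ is connected and touches $\rho\notin I_e$. So assume $X$ touches $S_e$.

On the cycle defining $S_e$, consecutive vertices of $H$ are joined by $e$ or through a face node, and at most one of these nodes is $\infty$. Hence some tree $J$ in $H$ with at most $p|S_e|/2$ edges contains $S_e$.

Replace $X\cap E_e$ by a smallest partial solution and add $J$. The result is connected and touches all terminals. For subset TSP, add $J$ twice instead. All vertices of odd degree then lie in $S_e$, and we can make their degrees even by removing one copy of suitable edges of $J$. The result cannot be smaller than $X$, which proves the bound. ∎

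*Proof of Lemma 7.3.* We use Cut&Count [6] with matrix multiplication at the joins, as in [7, 21]. To keep the time per triangle independent of $N$, we truncate the tables using Lemma B.1.

**Tables.** Take a field of characteristic $2$ whose order is between $3|E(H)|$ and $6|E(H)|$. Logarithm tables give constant-time arithmetic after $O(N)$ preprocessing. Choose independent uniformly random elements $\xi_{g,1},\xi_{g,2}$ for each edge $g$ of $H$. For a multiset $X$, let $m(X)=\prod_g\xi_{g,X(g)}$, where $X(g)$ is the multiplicity of $g$ and $\xi_{g,0}=1$.

A *labeling* gives each vertex a label from $\{0,+,-\}$, with terminals labeled $+$ or $-$. It is *compatible* with $X$ if the two ends of each edge of $X$ have the same nonzero label. The *state* of a vertex is its label. For subset TSP, the state also includes the degree parity if the label is nonzero. So a vertex has at most $s$ states.

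For each assignment of states to $S_e$, the table of $e$ holds the polynomial $\sum m(X)z^{|X|}$. The sum is over all multisets $X$ on $E_e$ and all compatible labelings of $S_e\cup I_e$ that agree with these states. For subset TSP, degrees in $I_e$ must be even.

If such an $X$ is not a partial solution, then $I_e$ contains a whole component of $X$ or an untouched terminal. Swapping $+$ and $-$ there pairs up the labelings, so $X$ contributes zero.

At the root, we multiply the two tables of $e_0$ and sum over matching states in which $\rho$ has label $+$. By the same pairing, only solutions survive. A solution has an odd number of labelings, namely three choices for each untouched vertex. So the result is $\sum m(X)z^{|X|}$ over all solutions $X$.

**Truncation.** Compute the tables bottom-up. After computing the table of $e$, let $o_e$ be the smallest exponent occurring in it, and keep only the exponents in $[o_e,o_e+p|S_e|]$. If the table is zero, impose no restriction.

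Once the numbers $o_e$ are fixed, truncation restricts all sums to those $X$ for which each $|X\cap E_e|$ lies in its interval. This condition does not involve the labels, so the pairing argument still applies. In particular, $o_e\ge\mu_e$.

The lower cutoffs remove only zero coefficients, so imposing just the upper cutoffs gives the same values. By Lemma B.1, every smallest solution respects the upper cutoffs. Therefore all root coefficients below the optimum size vanish. The coefficient $a$ at the optimum size equals $\sum m(X)$ over all smallest solutions.

This is the value of a nonzero polynomial of degree at most $|E(H)|$ in the $\xi_{g,i}$. By the Schwartz–Zippel lemma, $a\ne0$ with probability at least $2/3$.

**Joins.** Consider a triangle of depth $k$ with sides $e,e',e''$, and put $h=k+1$. The paths of $T$ between its corners form three legs meeting at a node $b$. Leaving out $b$, let $A,B',B''$ be the sets of vertices of $H$ on these legs, named so that
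$$S_{e'}\setminus\{b\}=B'\cup A,\qquad S_{e''}\setminus\{b\}=A\cup B'',\qquad S_e\setminus\{b\}=B'\cup B''.$$
Then $I_e=I_{e'}\cup I_{e''}\cup A$. On $A$, the two child tables must agree in their labels, and also in their parities so that the total degree is even.

For each of the $O(1)$ choices of states at $b$, the join is thus a matrix product with indices given by the states of $B'$, $A$ and $B''$. The entries have $O(h)$ coefficients, so $O(h^2)$ products over the field suffice. The edge $e$ is then incorporated in time linear in the table size.

The node $b$ is an ancestor in $T$ of two of the corners. If its path to $\infty$ has $j$ vertices of $H$, then two legs have at most $h-j$ vertices of $H$, and the third has at most $h+j$. So each product splits into $s^{2j}$ square products of order $s^{h-j}$. For any fixed $\tau>\omega$, these take time
$$O\big(s^{2j+\tau(h-j)}\big)=O(s^{\tau h}),$$
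since $\tau\ge2$. Choosing $\tau$ with $s^\tau<c$ gives $O(c^k)$ time per triangle.

**Recovering a solution.** Keep all intervals fixed, and traverse the dual tree depth-first. We fix the multiplicities one edge at a time, keeping the coefficient $a$ nonzero.

On entering $e$, we know $a$ as a linear function of the table of $e$. If $e\in E(H)$, split $a$ according to the multiplicity of $e$, and fix a multiplicity whose term is nonzero. The linear function for a child is obtained from that of $e$ and the current table of the other child. This takes matrix products with the same three dimensions as the join. We visit the two children in turn, and recompute the table of $e$ on leaving it.

The traversal costs $O(1)$ joins per triangle. At the end, a single multiset remains and its contribution is nonzero, so it is a smallest solution. ∎
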